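# Band Structure of a Bose-Einstein Condensate on a Curved Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the collective modes of a repulsive Bose-Einstein condensate that is harmonically confined near an arbitrary smooth closed surface. Starting from the three-dimensional Gross-Pitaevskii equation, we eliminate the normal coordinate without a variational ansatz. The reduction holds at any fixed interaction strength and to every order in the ratio $\epsilon$ of oscillator length to curvature radius. The modes form bands, each governed by its own Schrödinger operator on the surface. We obtain the squared frequencies with a proven error of order $\epsilon^6$ for the phonons and $\epsilon^4$ for all gapped bands. For the lowest gapped band, in which the cloud sloshes across the surface, the curvature potential is strictly repulsive at every interaction strength, whereas that of a single atom is attractive. At realistic parameters it reverses the order of the levels on a weakly deformed sphere.

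## 1. Introduction

Bubble traps [1] have turned the shape of a quantum gas into an experimental parameter. Ultracold shells have been produced in microgravity [2] and with atomic mixtures [3], and their theory is reviewed in [4]. Collective modes are natural probes of these systems, since frequencies can be measured precisely. This raises the question of how the frequencies depend on the shape of the surface.

Móller, dos Santos, Bagnato and Pelster [5] reduced the three-dimensional (3D) Gross-Pitaevskii equation to a general manifold by means of a Gaussian of variable width. For a sphere they found a phonon branch and an accordion branch. They left two points open: the extension to an ellipsoid, and the motion of the cloud away from the trap minimum, which their ansatz excludes. Moreover, their realistic interaction strength $P=2.1$ lies in the 2D–3D crossover, where the error of a Gaussian profile does not vanish as the shell becomes thin.

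Other work covers particular geometries or regimes. Radial oscillations of a spherical shell were treated variationally in [6], and its hydrodynamic modes, including thickness corrections, in [7]. For non-spherical shells, the thin-shell limit of anisotropic traps [8] and the effect of the geometric potential on the ground state [9] have been studied. The Bogoliubov spectrum of a strictly 2D gas on surfaces of revolution was found in [10], with the geometric potential neglected. Recent papers analyse nonlinear modes on a sphere with a frozen radial profile [11] and the curvature correction to the coupling constant on a cylinder [12]. To our knowledge, no previous work gives the curvature dependence of the modes on a general surface throughout the crossover.

Here we derive this dependence, with error bounds, within Gross-Pitaevskii theory. The method adapts adiabatic perturbation theory for constrained single particles [13] to the Bogoliubov equations. The division of the spectrum into transverse branches is familiar from elongated condensates [14].

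Section 2 introduces the model and section 3 the modes of a flat layer. Section 4 treats the equilibrium, and section 5 reduces the linearized dynamics to the surface. Section 6 gives the frequencies, section 7 analyses the individual bands, and section 8 specializes to the sphere and the ellipsoid. The longer proofs are given in the appendices.

## 2. Geometry and Model

Let $\mathcal M\subset\mathbb R^3$ be a smooth, compact, connected surface without boundary, measured in units of a length $R$. We denote its unit normal by $\mathbf v_0$, its area element by $d\mathbf p$ and its shape operator by $S=d\mathbf v_0$. The eigenvalues $\kappa_1,\kappa_2$ of $S$ define $H=(\kappa_1+\kappa_2)/2$ and $K=\kappa_1\kappa_2$.

For the gas we use the units $\sigma_{\rm osc}=\sqrt{\hbar/M\omega}$ and $\hbar\omega$ of the normal confinement, and we absorb the repulsive coupling constant into $|\Psi|^2$. With $\epsilon=\sigma_{\rm osc}/R$, the condensate obeys

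$$i\partial_t\Psi=\left(-\tfrac12\Delta+V+|\Psi|^2\right)\Psi,\qquad V=\tfrac12d^2+\epsilon^2U(\epsilon\mathbf x).\tag{1}$$

Here $d$ is the distance from $\epsilon^{-1}\mathcal M$. The additional potential $U$ is bounded, and near $\mathcal M$ it is smooth and constant along the normals.

We fix the chemical potential $\mu>1/2$ and call the positive ground state $\Psi_0$. Linearizing with $\Psi=(\Psi_0+u+iv)e^{-i\mu t}$ gives $\partial_tu=L_-v$ and $\partial_tv=-L_+u$, where

$$L_\pm=-\tfrac12\Delta+V-\mu+(2\pm1)\Psi_0^2 .\tag{2}$$

The squared Bogoliubov frequencies $\Lambda^2$ are therefore the eigenvalues of $A=L_+L_-$.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the measure $\epsilon^2d^3x$, and put

$$\|v\|_{\mathcal Q}^2=\|\nabla v\|^2+\|(1+d)v\|^2,\qquad \|v\|_*^2=(v,L_+^{-1}v).\tag{3}$$

In the Hilbert space with norm $\|\cdot\|_*$, the operator $A$ is associated with the closed non-negative form $(v,L_-v)$ on $\mathcal Q$. It is thus self-adjoint, and its spectrum is discrete because $V$ is confining.

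For some $r_0>0$, the Gaussian normal coordinates $\mathbf x=\epsilon^{-1}\mathbf p+s\,\mathbf v_0(\mathbf p)$ are valid in the tube $|s|<r_0/\epsilon$. There we have $d=|s|$ and

$$\epsilon^2d^3x=J\,ds\,d\mathbf p,\qquad J=1+2\epsilon sH+\epsilon^2s^2K.\tag{4}$$

As in [5], we absorb $J^{1/2}$ into all wave functions. With $\phi=J^{1/2}\Psi_0$, the operators (2) become

$$L_\pm=-\tfrac12\partial_s^2+\tfrac12s^2-\mu+\epsilon^2\left(U+J^{-2}V_{\rm g}+T\right)+(2\pm1)J^{-1}\phi^2 .\tag{5}$$

Here $V_{\rm g}=-\frac12(H^2-K)\le0$ is the geometric potential of a single particle [15], and

$$T=-\tfrac12J^{-1/2}\,{\rm div}_{\mathcal M}\,J(1+\epsilon sS)^{-2}\nabla_{\mathcal M}\,J^{-1/2}=-\tfrac12\Delta_{\mathcal M}+O(\epsilon).\tag{6}$$

Note that the geometric coefficients are invariant under $(\epsilon,s)\to(-\epsilon,-s)$.

## 3. Modes of a Flat Layer

For $\epsilon=0$ the normal profile $\chi(s)$ is the positive solution of

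$$\ell_-\chi=0,\qquad \ell_\pm=-\tfrac12\partial_s^2+\tfrac12s^2-\mu+(2\pm1)\chi^2 .\tag{7}$$

It is unique, even and rapidly decreasing with all its derivatives [16]. Since $\ell_-\ge0$ has the kernel $\chi$, we have $\ell_+>0$. Hence $\chi$ is smooth in $\mu$, with $z=\partial_\mu\chi=\ell_+^{-1}\chi$.

Primes denote $s$-derivatives and $\langle\cdot,\cdot\rangle$ denotes the scalar product of $L^2(\mathbb R)$. We need the moments

$$n=\int\chi^2ds,\quad I=\int\chi^4ds,\quad X=\int s^2\chi^2ds,\quad Y=\int\chi'^2ds .\tag{8}$$

The column density $n$ is related to the interaction strength of [5] by $n=\sqrt{2\pi}P$, so $\mu>1/2$ covers all $P>0$. Testing (7) with $\chi$ and $s\chi'$, and using $\ell_+\chi=2\chi^3$, yields

$$X=\mu n-\tfrac34I,\qquad Y=\mu n-\tfrac54I,\qquad \partial_\mu I=2n .\tag{9}$$

Thus all four moments follow from the equation of state $n(\mu)$.

The operator $\ell_+\ell_-$ is self-adjoint with respect to $\langle v,\ell_+^{-1}v\rangle$. We call its eigenvalues $\Omega_\nu^2$ and its eigenfunctions $v_\nu$, with $\Omega_0=0$ and $v_0=\chi$. For $\nu\ge1$ we normalize them by

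$$\ell_+u_\nu=\Omega_\nu v_\nu,\qquad \ell_-v_\nu=\Omega_\nu u_\nu,\qquad\langle u_\nu,v_\nu\rangle=1 .\tag{10}$$

One solution is the centre-of-mass mode of Kohn's theorem [17],

$$\ell_+(-\chi')=s\chi,\qquad \ell_-(s\chi)=-\chi' .\tag{11}$$

Appendix A proves that the bands never touch.

**Lemma 1.** *For every $\mu>1/2$ the frequencies are simple, $0=\Omega_0<\Omega_1=1<\Omega_2<\dots$, and $v_\nu$ has parity $(-1)^\nu$.*

We refer to $\nu=0,1,2$ as the phonon, sloshing and accordion band, respectively.

## 4. Equilibrium on a Curved Manifold

Let $\mathcal F$ consist of the smooth functions of $(s,\mathbf p)$ whose derivatives all decrease rapidly in $s$. We work with formal series $g=\sum_k\epsilon^kg_k$ with $g_k\in\mathcal F$. Each series defines functions on $\mathbb R^3$,

$$g^{[N]}=j(\epsilon s)\,J^{-1/2}\sum_{k\le N}\epsilon^kg_k ,$$

where $j$ is a smooth cutoff that is supported in $(-r_0,r_0)$ and equals one on $[-r_0/2,r_0/2]$.

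The equation $L_-\phi=0$ has a unique formal solution starting with $\chi$, since each order only requires inverting $\ell_+$. Its $k$th coefficient has parity $(-1)^k$. We use $J^{-1}=1-2\epsilon Hs+\epsilon^2(4H^2-K)s^2+\dots$ and note that $T$ first contributes at third order. This gives

$$\phi=\chi+\epsilon H\phi_H+\epsilon^2\left[(4H^2-K)\phi_a+H^2\phi_b-(U+V_{\rm g})z\right]+O(\epsilon^3),\tag{12}$$

$$\ell_+\phi_H=2s\chi^3,\qquad \ell_+\phi_a=-s^2\chi^3,\qquad \ell_+\phi_b=6s\chi^2\phi_H-3\chi\phi_H^2 .\tag{13}$$

The mean field in (5) is then

$$J^{-1}\phi^2=\chi^2+\epsilon Hw_H+\epsilon^2\left[(4H^2-K)w_a+H^2w_b-2(U+V_{\rm g})\chi z\right]+O(\epsilon^3),\tag{14}$$

where

$$w_H=2\chi\phi_H-2s\chi^2,\qquad w_a=2\chi\phi_a+s^2\chi^2,\qquad w_b=2\chi\phi_b+\phi_H^2-4s\chi\phi_H .$$

For the column density and the displacement of the cloud we find

$$\int\phi^2ds=n+\epsilon^2n_2+O(\epsilon^4),\qquad\int s\phi^2ds=\epsilon HI+O(\epsilon^3),\tag{15}$$

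$$n_2=2(4H^2-K)\langle\chi,\phi_a\rangle+H^2\left(2\langle\chi,\phi_b\rangle+\langle\phi_H,\phi_H\rangle\right)-(U+V_{\rm g})\,\partial_\mu n .$$

The displacement follows from (11) and (13), which give $2\langle s\chi,\phi_H\rangle=-4\langle\chi',s\chi^3\rangle=I$.

Appendix B shows that the series describes the true ground state.

**Lemma 2.** *For small $\epsilon$ the ground state is unique up to a phase. For every $N\ge1$, the difference $\Psi_0-\phi^{[N]}$ is $O(\epsilon^N)$ both uniformly and in $\mathcal Q$. Moreover, $(v,L_+v)$ lies between two $\epsilon$-independent positive multiples of $\|v\|_{\mathcal Q}^2$.*

Here and below, the constants in error estimates may depend on $\mathcal M$, $U$, $N$ and the mode considered. They are locally uniform in $\mu>1/2$. If the particle number is prescribed instead of $\mu$, then (15) shifts $\mu$ from its flat value by $-\epsilon^2\bar n_2/\partial_\mu n$, where the bar denotes the surface average.

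## 5. Dimensional Reduction of the Dynamics

Inserting $\phi$ into (5) gives $A=\sum_k\epsilon^kA_k$ with $A_0=\ell_+\ell_-$. Each $A_k$ changes the parity in $s$ by $(-1)^k$.

For a fixed band $\nu$ we seek a map $\mathcal E=\sum_k\epsilon^k\mathcal E_k$ from surface functions to series, and an operator $\mathcal A=\sum_k\epsilon^k\mathcal A_k$ on the surface, such that $A\mathcal E=\mathcal E\mathcal A$. We start from $\mathcal E_0f=v_\nu f$ and $\mathcal A_0=\Omega_\nu^2$. At order $k$ the condition reads

$$(A_0-\Omega_\nu^2)\,\mathcal E_kf=v_\nu\mathcal A_kf+\sum_{i=1}^{k-1}\mathcal E_i\mathcal A_{k-i}f-\sum_{i=1}^kA_i\mathcal E_{k-i}f .\tag{16}$$

By lemma 1, this is solvable exactly when the right-hand side is orthogonal to $\ell_+^{-1}v_\nu$ at each $\mathbf p$. That condition fixes $\mathcal A_k$ as a differential operator on $\mathcal M$. We then take the solution $\mathcal E_kf$ that is orthogonal to $\ell_+^{-1}v_\nu$, and it lies in $\mathcal F$ by elliptic regularity. By induction, $\mathcal E_kf$ has parity $(-1)^{\nu+k}$, and $\mathcal A_k$ vanishes for odd $k$.

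We now compute $\mathcal H_\nu=\mathcal A_2$. Through second order we have $L_\pm=\ell_\pm^{\mathbf p}-\frac12\epsilon^2\Delta_{\mathcal M}$, where the 1D operators $\ell_\pm^{\mathbf p}$ contain $\mathbf p$ only as a parameter. Consequently,

$$A=\ell_+^{\mathbf p}\ell_-^{\mathbf p}-\tfrac12\epsilon^2(\ell_++\ell_-)\Delta_{\mathcal M}+O(\epsilon^3).\tag{17}$$

The second term contributes $-c_\nu^2\Delta_{\mathcal M}$ to $\mathcal H_\nu$, with

$$c_0^2=\frac{n}{\partial_\mu n},\qquad c_\nu^2=\frac{\Omega_\nu}{2}\int(u_\nu^2+v_\nu^2)\,ds\quad(\nu\ge1).\tag{18}$$

The first term contributes the second-order shift of the eigenvalue $\Omega_\nu^2$ at fixed $\mathbf p$. For $\nu=0$ this shift vanishes, because $\ell_-^{\mathbf p}\phi=O(\epsilon^3)$.

For $\nu\ge1$ we perturb the pair of equations (10) by the mean field (14). The first-order frequency shift vanishes by parity. The mode changes by $\epsilon H(\tilde u_\nu,\tilde v_\nu)$, where $(\tilde u_\nu,\tilde v_\nu)$ is the unique solution with parity $(-1)^{\nu+1}$ of

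$$\ell_+\tilde u_\nu-\Omega_\nu\tilde v_\nu=-3w_Hu_\nu,\qquad \ell_-\tilde v_\nu-\Omega_\nu\tilde u_\nu=-w_Hv_\nu .\tag{19}$$

At second order we multiply the two equations by $u_\nu$ and $v_\nu$, integrate and add. The terms containing $U+V_{\rm g}$ amount to a local shift of $\mu$. The others give the coefficients

$$a_\nu=\Omega_\nu\int w_a(3u_\nu^2+v_\nu^2)\,ds,\qquad b_\nu=\Omega_\nu\int\left[w_b(3u_\nu^2+v_\nu^2)+w_H(3u_\nu\tilde u_\nu+v_\nu\tilde v_\nu)\right]ds .\tag{20}$$

The effective operators are therefore $\mathcal H_0=-c_0^2\Delta_{\mathcal M}$ and

$$\boxed{\ \mathcal H_\nu=-c_\nu^2\Delta_{\mathcal M}+a_\nu(4H^2-K)+b_\nu H^2-(\partial_\mu\Omega_\nu^2)\,(U+V_{\rm g})\ }\qquad(\nu\ge1).\tag{21}$$

All coefficients are properties of the flat layer, so one 1D calculation per value of $\mu$ serves every surface. Appendix B turns the construction into an estimate for the full 3D operator.

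**Theorem 1.** *For every band $\nu\ge0$, every $N\ge1$ and every $f\in C^\infty(\mathcal M)$,*

$$\left\|A(\mathcal Ef)^{[N]}-(\mathcal E\mathcal Af)^{[N]}\right\|_*\le C\epsilon^N,\qquad \mathcal A=\Omega_\nu^2+\epsilon^2\mathcal H_\nu+\epsilon^4\mathcal A_4+\cdots .\tag{22}$$

*For every $g\in\mathcal F$, the quantity $\|g^{[0]}\|_*^2$ tends to $\|g\|_0^2:=\int\langle g,\ell_+^{-1}g\rangle\,d\mathbf p$.*

## 6. Collective Modes on a Curved Manifold

We begin with the gapped bands. Phonons of short wavelength reach the same frequencies, so these bands cannot be identified by counting eigenvalues. We therefore also determine which frequencies are actually excited by a smooth perturbation.

**Theorem 2.** *Let $\nu\ge1$, let $E$ be an eigenvalue of $\mathcal H_\nu$ with multiplicity $m$, and put*

$$\Lambda_{\nu E}^2=\Omega_\nu^2+\epsilon^2E .\tag{23}$$

*(a) At least $m$ Bogoliubov frequencies, counted with multiplicity, satisfy $|\Lambda^2-\Lambda_{\nu E}^2|\le C\epsilon^4$.*

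*(b) Let $\mathcal H_\nu f=Ef$, $u(0)=0$ and $v(0)=(\mathcal Ef)^{[4]}$. Then $\|v(t)-\cos(\Lambda_{\nu E}t)\,v(0)\|_*\le C\epsilon^4|t|$ for all $t$.*

*(c) For any $g\in\mathcal F$, the spectral weight of $g^{[0]}$ in the window $|\Lambda^2-\Lambda_{\nu E}^2|\le\epsilon^3$ tends to the squared $\|\cdot\|_0$-norm of the component of $g$ in $v_\nu\otimes\ker(\mathcal H_\nu-E)$. This also holds for $\nu=0$, and the limits for all $\nu$ and $E$ add up to the total weight $\|g\|_0^2$.*

*Proof.* By theorem 1, the functions $v=(\mathcal Ef)^{[4]}$ with $\mathcal H_\nu f=Ef$ form an $m$-dimensional space on which

$$\|(A-\Lambda_{\nu E}^2)v\|_*\le C\epsilon^4\|v\|_* .\tag{24}$$

If the interval in (a) contained fewer than $m$ eigenvalues, some such $v$ would be orthogonal to all their eigenvectors. This would contradict (24), so (a) holds.

Part (b) follows from $v(t)=\cos(t\sqrt A)\,v(0)$, the estimate (24) and the inequality $|\cos\Lambda t-\cos\Lambda_{\nu E}t|\le|t|\,|\Lambda^2-\Lambda_{\nu E}^2|/\Lambda_{\nu E}$.

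For (c), note that (24) also holds for $\nu=0$. It shows that the part of $v$ outside its window has norm $O(\epsilon)$. Furthermore $v=(v_\nu f)^{[0]}+O(\epsilon)$, and any two different windows are disjoint for small $\epsilon$. This proves (c) for finite sums of products $v_\nu f$. Such sums are dense with respect to $\|\cdot\|_0$, and the last statement of theorem 1 extends the result to all $g$. ∎

A short potential pulse $\delta V$ prepares $u(0)=0$ and $v(0)\propto\delta V\Psi_0$. Thus (c) says that the lines (23) asymptotically exhaust the response to a smooth probe. By (b), they stay coherent for much longer than the time $\epsilon^{-2}$ needed to resolve them.

For the phonons we can label every eigenvalue and go two orders further. Let $0=\lambda_0<\lambda_1\le\dots$ be the eigenvalues of $-\Delta_{\mathcal M}$, and let $0=\Lambda_0<\Lambda_1\le\dots$ be all Bogoliubov frequencies. Let $y$ solve $\ell_-y=c_0^2z-\frac12\chi$, which is possible by (18), and define

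$$\beta=\frac{c_0^2\langle z,z\rangle-2\langle y,\ell_-y\rangle}{\partial_\mu n}.\tag{25}$$

**Theorem 3.** *Let $\lambda=\lambda_k=\dots=\lambda_{k+m-1}>0$ have multiplicity $m$. Then*

$$\Lambda_{k+i}^2=\epsilon^2c_0^2\lambda+\epsilon^4(\beta\lambda^2+q_i)+O(\epsilon^6),\qquad i=0,\dots,m-1 .\tag{26}$$

*Here $q_0\le\dots\le q_{m-1}$ are the eigenvalues, on the eigenspace of $\lambda$ in $L^2(\mathcal M)$, of the quadratic form*

$$q[f]=\frac1{\partial_\mu n}\int\left[n_2|\nabla_{\mathcal M}f|^2+\nabla_{\mathcal M}f\cdot(3XS^2-2IHS)\nabla_{\mathcal M}f-c_0^2\lambda\,(\partial_\mu n_2)f^2\right]d\mathbf p .\tag{27}$$

The proof is given in appendix C. At leading order, sound sees only the intrinsic metric and travels with the thermodynamic velocity $c_0$. The coefficient $\beta$ describes the dispersion of a flat layer. The form $q$ shows how the embedding enters, and in particular that it makes sound propagation anisotropic through $S$.

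## 7. Analysis of Bands

The sloshing band is odd in $s$ and is therefore absent from [5]. Its coefficients can be reduced to the equation of state and one bounded number, as we prove in appendix D.

**Theorem 4.** *For every $\mu>1/2$,*

$$\mathcal H_1=-2\left(\mu-\frac In\right)\Delta_{\mathcal M}+\frac In\left[(4-\vartheta)H^2-K\right],\qquad \frac{I}{I+3Y}\le\vartheta<1 ,\tag{28}$$

*where $\vartheta(\mu)$ is given by (D.5). As $\mu\to\infty$, the coefficients of $\mathcal H_1/\mu$ tend to those of*

$$\tfrac25\left[-\Delta_{\mathcal M}+2(3H^2-K)\right].\tag{29}$$

Neither $U$ nor the single-particle potential $V_{\rm g}$ appears in (28), so at this order the band measures the shape of the surface alone. Since $\vartheta<1$, its potential is at least $\frac{I}{2n}(\kappa_1^2+\kappa_2^2)$. Curvature therefore repels sloshing quasiparticles at every interaction strength, and all lines of the band lie above the trap frequency. The potential does not vanish on a sphere, where $V_{\rm g}=0$.

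Next we consider weak interactions for all $\nu\ge1$, taking $\epsilon\to0$ first. Let $h_\nu$ be the normalized oscillator states. For small $n$ we have $\chi=\sqrt n\,[h_0+O(n)]$, $\mu=\frac12+P+O(P^2)$ and $u_\nu,v_\nu=h_\nu+O(n)$.

The operator $\ell_+^{-1}$ is $O(1)$ on odd functions and $O(1/n)$ on even ones. Hence (13) gives $w_H=O(n)$, $w_b=O(n^2)$ and $w_a=(s^2-\frac14)\chi^2+O(n^2)$, so that $a_\nu=O(P)$ and $b_\nu=O(P^2)$. First-order perturbation theory in (10) gives

$$\partial_\mu\Omega_\nu\to2\,\frac{\int h_0^2h_\nu^2\,ds}{\int h_0^4\,ds}-1=\frac{2}{4^{\nu}}\binom{2\nu}{\nu}-1 .$$

Altogether we obtain, for $P\to0$,

$$\frac{\mathcal H_\nu}{2\nu}\to-\tfrac12\Delta_{\mathcal M}+\left[1-\frac2{4^{\nu}}\binom{2\nu}{\nu}\right](U+V_{\rm g}).\tag{30}$$

The condensate thus screens the single-particle potential. The bands $\nu=1,2,3$ feel the fractions $0$, $1/4$ and $3/8$ of it.

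For strong interactions, an independent check is provided by the hydrodynamic equation $-\nabla\cdot(\rho\nabla\delta\rho)=\Lambda^2\delta\rho$ with $\rho=\mu-s^2/2$ and $U=0$ [7,18]. With $s=\sqrt{2\mu}\,x$ and $J^{1/2}$ absorbed, its operator reads through second order

$$-\tfrac12\partial_x(1-x^2)\partial_x-\epsilon\sqrt{2\mu}\,Hx+\epsilon^2\mu\left[H^2(5x^2-1)+K(1-3x^2)-(1-x^2)\Delta_{\mathcal M}\right].$$

Put $N_\nu=\nu(\nu+1)$. In the $\nu$th Legendre state the mean of $x^2$ is $(2N_\nu-1)/(4N_\nu-3)$, and the second-order shift due to $x$ is $1/(4N_\nu-3)$. Formal perturbation theory then yields

$$\mathcal A^{\rm hyd}=\frac{N_\nu}2+\frac{2\mu\epsilon^2}{4N_\nu-3}\left[-(N_\nu-1)\Delta_{\mathcal M}+N_\nu(3H^2-K)\right].\tag{31}$$

For $\nu=1$ this agrees with the proven limit (29). For the other bands we do not claim to have proved that (31) is the large-$\mu$ limit of the operators $\mathcal H_\nu$.

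## 8. Sphere and Ellipsoid

We set $U=0$ and $\gamma_\nu=3a_\nu+b_\nu$. On the unit sphere, the lines of the gapped bands lie at

$$\Lambda^2=\Omega_\nu^2+\epsilon^2\left[c_\nu^2\,l(l+1)+\gamma_\nu\right]+O(\epsilon^4).\tag{32}$$

For the accordion band at weak coupling, section 7 gives $\Omega_2=2-P/4+O(P^2)$, in agreement with [5]. It also gives $\gamma_2=3P+O(P^2)$. This curvature shift has the same order in $\epsilon$ as the $l$-dependence, but it is missing from the Gaussian result.

Now consider an ellipsoid with semi-axes $(1-\delta/2,\,1-\delta/2,\,1+\delta)$. To first order in $\delta$, its radius is $1+\delta P_2(\cos\theta)$, where $P_2$ is the Legendre polynomial. Its metric is $1+2\delta P_2$ times that of the sphere, and $H^2=K=1+4\delta P_2$. First-order perturbation theory in (21) gives

$$E_{\nu lm}=c_\nu^2l(l+1)+\gamma_\nu+2\delta\left[2\gamma_\nu-c_\nu^2l(l+1)\right]\frac{l(l+1)-3m^2}{(2l-1)(2l+3)}+O(\delta^2).\tag{33}$$

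In particular, the $l=1$ triplet of the sloshing band splits by

$$E_{1,1,0}-E_{1,1,\pm1}=\tfrac{12}5\,\delta\,(\gamma_1-c_1^2)+O(\delta^2),\qquad\gamma_1=(3-\vartheta)I/n .\tag{34}$$

For weak interactions we have $\gamma_1-c_1^2\to-1$. The $m=0$ line of a prolate shell then lies lowest, as it does for the Laplace-Beltrami operator [10]. For the value $P=2.1$ of [5], however, appendix D proves

$$1.21<c_1^2<1.35,\qquad 2.78<\gamma_1<3.60 .\tag{35}$$

So at this interaction strength the order of the levels is reversed. A theory containing only $\Delta_{\mathcal M}$ and $V_{\rm g}$ gives the wrong sign of the splitting, because $V_{\rm g}=O(\delta^2)$. On the sphere, (35) also shows that the curvature shift $\gamma_1$ exceeds the spacing $2c_1^2$ between $l=0$ and $l=1$.

## 9. Conclusions

We have reduced the Bogoliubov equations of a thin repulsive condensate to an arbitrary closed surface, for all transverse bands and throughout the 2D–3D crossover. The two variational branches on a sphere found in [5] are thereby replaced by asymptotically exact frequencies with controlled errors. The result includes the ellipsoid and the sloshing motion.

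Each gapped band has its own geometric potential, which depends on the interaction. For the sloshing band this potential is always repulsive, and it can invert the fine structure on an ellipsoid.

Our estimates hold at fixed $P>0$. They do not cover attractive interactions or the window $P=O(\epsilon^2)$. We have also assumed, as in [5], a harmonic normal confinement with constant frequency. A quantitative comparison with radio-frequency traps will require adding their anharmonicity and anisotropy [8] to (5).

## Appendix A. Simplicity of the Transverse Frequencies

The eigenvalue zero is simple because $\ker\ell_-$ is one-dimensional. Let $(u,v)\ne0$ be a real solution of $\ell_+u=\Omega v$ and $\ell_-v=\Omega u$ with $\Omega>0$ and definite parity. Put $(\alpha_1,\alpha_2)=(u(0),v(0))$ if it is even, and $(\alpha_1,\alpha_2)=(u'(0),v'(0))$ if it is odd.

We first show $\alpha_1\alpha_2>0$ by a monotonicity argument of the Leighton–Nehari type [19]. If this fails, we may assume $\alpha_1\ge0\ge\alpha_2$. The functions $f=u/\chi$ and $h=-v/\chi$ then solve

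$$(\chi^2f')'=4\chi^4f+2\Omega\chi^2h,\qquad(\chi^2h')'=2\Omega\chi^2f$$

with non-negative initial data at $s=0$ that do not all vanish. Hence $\chi^2f'$ and $\chi^2h'$ are non-negative and non-decreasing for $s>0$, and at least one of them becomes positive. This is impossible, since $\chi^2f'=\chi u'-\chi'u$ and $\chi^2h'=\chi'v-\chi v'$ vanish at infinity.

Two independent solutions of the same parity would have a combination with $\alpha_1=0$, which we have just excluded. For an even and an odd solution, the Wronskian $u_eu_o'-u_e'u_o+v_ev_o'-v_e'v_o$ is constant and hence zero. At $s=0$, however, it is a sum of two non-zero terms of equal sign. Thus every frequency is simple.

As $\mu\downarrow1/2$, the system (10) is a small bounded perturbation of the oscillator problem. Therefore $\Omega_\nu\to\nu$, and $v_\nu$ has parity $(-1)^\nu$ near this limit. Simple eigenvalues depend continuously on $\mu$ and cannot cross. So the parities persist for all $\mu$, and the solution (11) always has the index $\nu=1$. This proves lemma 1.

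## Appendix B. Error Estimates

The geometric coefficients in (5) are smooth functions of $\epsilon s$, with Taylor remainders bounded by $C|\epsilon s|^{N+1}$. Since the coefficients of our series decrease rapidly, a formal identity between series holds for their truncations up to $O(\epsilon^{N+1})$. This is true in every polynomially weighted Sobolev norm with the measure $\epsilon^2d^3x$.

### B.1. Ground State

Let $\tilde L_+$ be $L_+$ with $\Psi_0$ replaced by $\phi^{[N]}$. Choose a smooth partition $j_1^2+j_2^2=1$ depending on $\epsilon\mathbf x$, with $j_1$ supported in the tube and equal to one on its inner half. Localizing the quadratic form costs $O(\epsilon^2)$.

On the support of $j_2$ the potential is at least $c\epsilon^{-2}$. On the support of $j_1$ we drop $T\ge0$ from (5), which leaves $\ell_+$ plus a multiplication operator of size $O(\epsilon)$. Hence $\tilde L_+\ge c>0$. Combined with $\tilde L_+\ge-\frac12\Delta+\frac12d^2-C$, this shows that the form of $\tilde L_+$ is uniformly equivalent to $\|\cdot\|_{\mathcal Q}^2$.

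In this paragraph we use the measure $d^3x$. If $\tilde L_+r=g$, then Kato's inequality gives

$$|r|\le(1-\tfrac12\Delta)^{-1}(|g|+C|r|).$$

The kernel of this resolvent is square integrable in three dimensions. So $\tilde L_+^{-1}$ is uniformly bounded from $L^2$ to $\mathcal Q\cap L^\infty$. The stationary equation for $\Psi_0=\phi^{[N]}+r$ reads

$$\tilde L_+r=g_N-3\phi^{[N]}r^2-r^3,\qquad\|g_N\|_{L^2}=O(\epsilon^N).$$

The contraction principle yields a real solution $r=O(\epsilon^N)$ in $\mathcal Q\cap L^\infty$.

Fix $s_0$ with $s_0^2/2>\mu+1$. For small $\epsilon$ the constructed solution is positive on $d\le s_0$, where it tends uniformly to $\chi$. Elsewhere $V-\mu+\Psi_0^2>0$, so the maximum principle gives $\Psi_0>0$ everywhere. It follows that

$$(\Psi_0\theta,L_-\Psi_0\theta)=\tfrac12(\Psi_0^2,|\nabla\theta|^2)\ge0 .\tag{B.1}$$

The grand-canonical energy of any $\Phi$ exceeds that of $\Psi_0$ by $(\Phi,L_-\Phi)+\frac12\||\Phi|^2-\Psi_0^2\|^2$. Hence $\Psi_0$ is the unique ground state up to a phase, and in particular it does not depend on $N$. Finally, $L_+-\tilde L_+$ is $O(\epsilon^N)$ in operator norm. This proves lemma 2.

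### B.2. Linearized Dynamics

Put $v=(\mathcal Ef)^{[N]}$ and $u=(L_-\mathcal Ef)^{[N]}$, where $L_-$ acts formally inside the bracket. These functions and their gradients remain bounded after multiplication by $1+d$. By lemma 2, the difference $\Psi_0^2-(\phi^{[N]})^2$ is $O(\epsilon^N)$ in $\mathcal Q\cap L^\infty$. Consequently,

$$L_-v=u+r_1,\qquad L_+u=(\mathcal E\mathcal Af)^{[N]}+r_2,\qquad\|r_1\|_{\mathcal Q}+\|r_2\|=O(\epsilon^N).$$

Since $\|L_+r_1\|_*\le C\|r_1\|_{\mathcal Q}$ and $\|r_2\|_*\le C\|r_2\|$, the estimate (22) follows.

Any series $g$ has a formal inverse $L_+^{-1}g$ starting with $\ell_+^{-1}g_0$. As $L_+^{-1}$ is uniformly bounded, we have $L_+^{-1}g^{[N]}=(L_+^{-1}g)^{[N]}+O(\epsilon^N)$. Thus $\|g^{[N]}\|_*^2$ agrees with its formal expansion up to $O(\epsilon^N)$. The leading term of that expansion is $\|g_0\|_0^2$, which completes the proof of theorem 1.

## Appendix C. Determining the Phonon Frequencies

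### C.1. Counting the Modes

The estimate (24) for $\nu=0$ provides at least $m$ eigenvalues within $C\epsilon^4$ of each $\epsilon^2c_0^2\lambda$. To exclude further low-lying eigenvalues we show

$$\liminf_{\epsilon\to0}\epsilon^{-2}\Lambda_k^2\ge c_0^2\lambda_k .\tag{C.1}$$

Pass to a sequence that realizes the lower limit. Let $v$ be a combination, with fixed coefficients, of the first $k+1$ orthonormal eigenfunctions, with $\|v\|_*=1$. Then $(v,L_-v)\le\Lambda_k^2\le C\epsilon^2$, and

$$\|v\|^4\le\|v\|_*^2\,(v,L_+v)\le\Lambda_k^2+C\|v\|^2 .$$

So $v$ is bounded in $L^2$, and then also in $\mathcal Q$. Its squared $L^2$ norm in the region $d>s_0$ is therefore at most $C/s_0^2$.

For $\theta=v/\Psi_0$ and any fixed $s_0$, equation (B.1) gives

$$\tfrac12\int d\mathbf p\int_{-s_0}^{s_0}ds\;\chi^2\left(\epsilon^{-2}|\partial_s\theta|^2+|\nabla_{\mathcal M}\theta|^2\right)\le(1+o(1))\,\epsilon^{-2}\Lambda_k^2 .$$

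By Rellich's theorem, a subsequence of $\theta$ converges locally in $L^2$, and weakly in $H^1$, to a function $f(\mathbf p)$. Letting $s_0\to\infty$ shows that $\frac n2\int|\nabla_{\mathcal M}f|^2d\mathbf p$ is at most the left-hand side of (C.1).

The tail bound implies $\|v-(\chi f)^{[0]}\|\to0$. Approximating $f$ by smooth functions and using theorem 1, we obtain $\frac12\partial_\mu n\int f^2d\mathbf p=1$. The limits $f$ therefore span a space of dimension $k+1$, and the min-max principle for $-\Delta_{\mathcal M}$ yields (C.1).

It follows that exactly $m$ eigenvalues lie within $C\epsilon^4$ of $\epsilon^2c_0^2\lambda$. They carry the indices $k,\dots,k+m-1$, and all others are at a distance of at least $c\epsilon^2$.

### C.2. Fourth-Order Correction

Let $-\Delta_{\mathcal M}f=\lambda f$ with $\int f^2d\mathbf p=1$, and consider the series $v=\mathcal Ef$. We evaluate the form of the formal operator $B=L_--\epsilon^2c_0^2\lambda L_+^{-1}$. We know that $Bv=O(\epsilon^4)$, and direct calculation gives

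$$B(\phi f)=-\epsilon^2\lambda f\,\ell_-y+O(\epsilon^3).$$

The first-order term of $v-\phi f$ is odd and is annihilated by $\ell_-$, so it vanishes. Thus $v=\phi f+\epsilon^2h+O(\epsilon^3)$ with $\ell_-h=\lambda f\,\ell_-y$, and

$$(v,Bv)=(\phi f,B\phi f)-\epsilon^4\lambda^2\langle y,\ell_-y\rangle+O(\epsilon^5).$$

From (B.1), (15) and $(1+\epsilon sS)^{-2}=1-2\epsilon sS+3\epsilon^2s^2S^2+\dots$ we obtain

$$(\phi f,L_-\phi f)=\frac{\epsilon^2}2n\lambda+\frac{\epsilon^4}2\int\nabla_{\mathcal M}f\cdot\left(n_2+3XS^2-2IHS\right)\nabla_{\mathcal M}f\,d\mathbf p+O(\epsilon^5).$$

Differentiating the stationary equation gives $L_+\partial_\mu\phi=\phi$. Hence $L_+(f\partial_\mu\phi)=\phi f+\frac12\epsilon^2\lambda zf+O(\epsilon^3)$, and so

$$(\phi f,L_+^{-1}\phi f)=\frac12\partial_\mu n+\frac{\epsilon^2}2\left[\int(\partial_\mu n_2)f^2d\mathbf p-\lambda\langle z,z\rangle\right]+O(\epsilon^3).$$

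Odd powers of $\epsilon$ vanish in these scalar products by parity. Collecting the terms, we arrive at

$$\frac{(v,Bv)}{\|v\|_*^2}=\epsilon^4\left(\beta\lambda^2+q[f]\right)+O(\epsilon^6).\tag{C.2}$$

By appendix B, this also holds for the true operators and the truncation of $v$ with $N=6$.

Finally, let $\Pi$ be the spectral projector onto the $m$ eigenvalues found in C.1. The gap and (24) imply $\|(1-\Pi)v\|_*\le C\epsilon^2$. By (24) again, $(1-\Pi)v$ contributes only $O(\epsilon^6)$ to the numerator of (C.2). It contributes $O(\epsilon^4)$ to the denominator. Hence (C.2) holds with $\Pi v$ in place of $v$. These vectors span the range of $\Pi$, so the min-max principle gives (26).

## Appendix D. The Sloshing Band

### D.1. Reduction to a Single Coefficient

Equation (11) gives $(u_1,v_1)=\sqrt{2/n}\,(-\chi',s\chi)$. Then (18) and (9) give $c_1^2=(X+Y)/n=2\mu-2I/n$.

To find the potential we work at fixed $\mathbf p$ and modulo $\epsilon^3$. Abbreviating $\Gamma=J^{-1}$, the equation $\ell_-^{\mathbf p}\phi=0$ implies

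$$\ell_-^{\mathbf p}(s\phi)=-\phi',\qquad\ell_+^{\mathbf p}\phi'=-s\phi-\Gamma'\phi^3 .$$

Let $\ell_+^{\mathbf p}u=\Omega v$ and $\ell_-^{\mathbf p}v=\Omega u$ be the perturbed sloshing mode. Testing these equations with $\phi'$ and $s\phi$, respectively, gives

$$(\Omega^2-1)\langle s\phi,u\rangle=\langle\Gamma'\phi^3,u\rangle .\tag{D.1}$$

To first order we can write $u=-\phi'+2\epsilon H\hat u$ and $v=s\phi+2\epsilon H\hat v$, where $(\hat u,\hat v)$ is the unique even solution of

$$\ell_+\hat u-\hat v=\chi^3,\qquad\ell_-\hat v=\hat u .\tag{D.2}$$

We insert this into (D.1) and use $\langle s\phi,u\rangle=n/2+O(\epsilon)$ as well as $-\langle\Gamma'\phi^3,\phi'\rangle=\frac14\int\Gamma''\phi^4ds$. The result is

$$\Omega^2-1=\frac{\epsilon^2}n\left[(4H^2-K)I-8H^2\langle\chi^3,\hat u\rangle\right].$$

This is the potential in (28), with $\vartheta=8\langle\chi^3,\hat u\rangle/I$.

### D.2. Bounds on the Coefficient

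Define $G=\frac12(\chi'^2-\chi\chi'')$, so that $\int G\,ds=Y$. From (7) we obtain

$$G'=-\chi^2\left[s+(\chi^2)'\right],\qquad(\chi^2)''=4\chi'^2-4G .\tag{D.3}$$

At a critical point with $G\le0$, these relations give $G''=-\chi^2(1+4\chi'^2-4G)<0$. So $G$ has no non-positive minimum. Since $G$ vanishes at infinity, we conclude that $G>0$ everywhere.

The function $\eta=-\chi'/\chi$ obeys $\eta'=2G/\chi^2=\eta^2-s^2-2\chi^2+2\mu$. Because it does not blow up at finite $s$, it grows at most linearly, and its derivatives grow at most polynomially.

Now consider the Schrödinger operator $\mathcal D=\frac12\ell_-+\chi^2+3G/\chi^2$. It is strictly positive, so its inverse is positivity improving. Moreover $\mathcal D\chi>\chi^3>0$. Hence $\zeta=\chi^{-1}\mathcal D^{-1}\chi^3$ satisfies $0<\zeta<1$. It is the bounded even solution of

$$-\tfrac14(\chi^2\zeta')'+(\chi^4+3G)\zeta=\chi^4 .\tag{D.4}$$

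We use $\zeta$ to solve (D.2). Put $\hat v=\chi\theta$ with $\theta$ even, and let $\xi=\theta'$. Then $\hat u=\ell_-\hat v=-\chi'\xi-\frac12\chi\xi'$. With (11) and $\ell_+\chi=2\chi^3$ we find

$$\frac{\ell_+\hat u}{\chi}=s\xi+\left(\frac{\chi''}\chi-\chi^2\right)\xi'+\frac{\chi'}\chi\,\xi''+\frac14\xi''' .$$

Differentiating, and using (7) and (D.3), gives

$$\chi^2\left(\frac{\ell_+\hat u}\chi-\theta\right)'=\left[\tfrac14(\chi^2\xi'')'-(\chi^4+3G)\xi'\right]' .$$

For the choice $\xi'=-\zeta/2$, the right-hand side equals $\chi^2(\chi^2)'$ by (D.4). Thus $\chi^{-1}\ell_+\hat u-\theta-\chi^2$ is constant, and we choose $\theta(0)$ so that it vanishes. The functions $\hat u$ and $\hat v$ decrease rapidly by the bounds on $\eta$ and $\zeta$, so they solve (D.2).

An integration by parts yields $\langle\chi^3,\hat u\rangle=-\frac14\int\chi^4\xi'ds$, that is,

$$\vartheta=\frac1I\int\chi^4\zeta\,ds=\frac{\langle\chi^3,\mathcal D^{-1}\chi^3\rangle}{I}.\tag{D.5}$$

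The bound $\zeta<1$ gives $\vartheta<1$. The Cauchy–Schwarz inequality, together with $\langle\chi,\mathcal D\chi\rangle=I+3Y$, gives $\vartheta\ge I/(I+3Y)$.

It remains to take $\mu\to\infty$. The minimal grand-canonical energy of the layer is $-I/2$, and it exceeds the Thomas-Fermi minimum by at least $Y/2$. After rescaling $s$ and $\chi$ by $\sqrt\mu$, the kinetic term carries a factor $\mu^{-2}$. So the ratio of the two minima tends to one, and therefore $Y/I\to0$. This implies $\vartheta\to1$ and, by (9), $I/(n\mu)\to4/5$. Theorem 4 is proved.

### D.3. Values at $P=2.1$

Put $\tau=I/n$, and let $e=\mu-\tau/2$ be the energy per particle. By (9),

$$X/n=e-\tau/4,\qquad Y/n=e-3\tau/4,\qquad c_1^2=2e-\tau .$$

We combine three elementary bounds.

1. A Gaussian trial state of width $\sqrt2$ gives $e\le\frac58+P/(2\sqrt2)<1.368$.
2. The uncertainty relation $XY\ge n^2/4$ then requires $\tau<1.49$.
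3. At fixed $n$ and $X$, the integral $I$ is smallest for a parabolic density. This gives $\tau\sqrt{e-\tau/4}\ge3n/(5\sqrt5)>1.412$, and hence $\tau>1.39$.

It follows that $1.21<\sqrt{1+\tau^2/4}\le c_1^2<1.35$. Furthermore, $\vartheta\ge\tau/(3e-5\tau/4)>0.587$. With $\gamma_1=(3-\vartheta)\tau$ and $\vartheta<1$, we obtain (35).
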